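\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
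\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\cEnd}{\mathcal{E}nd\,}

\begin{document}

\title[Conformal blocks and classical invariant theory]{Finite generation of the algebra of type A conformal blocks via classical invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moon and Yoo that type A conformal blocks on a pointed projective line form a finitely generated algebra. By a dimension count in linear algebra, we identify this algebra with the ring of invariants of a product of special linear groups acting on an explicit affine variety. Hilbert's finiteness theorem then applies. The proof uses no stability condition, wall-crossing, or minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the following result of Moon and Yoo (\cite[Theorem 1.1]{MY17}).

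\begin{theorem}\label{thm:fingen}
For every $r \ge 2$ and every collection $\bp = (p^{1}, \cdots, p^{n})$ of distinct points on $\PP^{1}$, the $\mathfrak{sl}_{r}$ conformal blocks on $(\PP^{1}, \bp)$, of all levels and weights, form a finitely generated $\CC$-algebra.
\end{theorem}

To a level $\ell \ge 0$ and dominant integral weights $\vec{\lambda} = (\lambda^{1}, \cdots, \lambda^{n})$ of level at most $\ell$, the construction of \cite{TUY89} attaches a finite dimensional space $\VV^{\dagger}_{\ell, \vec{\lambda}}$ of \emph{conformal blocks}. The algebra in the theorem is
\[
	\VV^{\dagger} := \bigoplus_{\ell, \vec{\lambda}}\VV^{\dagger}_{\ell, \vec{\lambda}}.
\]
It is the Cox ring of the moduli stack $\cM$ of quasi parabolic $\SL_{r}$-bundles on $(\PP^{1}, \bp)$ (\cite{Pau96, LS97, Man18}). This identification is the starting point of \cite{MY17}, and it is ours as well.

Earlier results in low rank can be found in \cite{Muk05, CT06, Man18} for $r = 2$, and in \cite{Man13} for $r = 3$ and general $\bp$. For arbitrary $r$, Moon and Yoo replace $\cM$ by a projective moduli space of stable parabolic bundles. They follow its Picard group and canonical divisor through a sequence of wall-crossings, prove that it is of Fano type, and apply the theorem of Birkar, Cascini, Hacon and McKernan (\cite{BCHM10}). The extensions to all stable pointed curves (\cite{MY18}) and, by Zhang and Zhou, to all classical Lie algebras (\cite{ZZ26}) also pass through varieties of Fano type. For unpointed stable curves of genus at least two, Belkale and Gibney (\cite{BG19}) use a different method, based on a family of GIT quotients; see also \cite{Wil21}.

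We show instead that $\VV^{\dagger}$ is the invariant ring of a reductive group acting on a single affine variety. Choose homogeneous coordinates $[x:y]$ in which $p^{i} = [z_{i}:1]$. Set $N := (r-1)n$ and fix an integer $m \ge 1$ such that
\begin{equation}\label{eqn:large}
	d := rm \ge N^{2}.
\end{equation}
Let $U := \CC^{d}$, $V := \CC^{d+r}$, and $Q^{i}_{j} := \CC^{r-j}$ for $1 \le i \le n$ and $1 \le j \le r-1$. Let $R$ be the vector space of all collections of linear maps
\[
	A, B : U \to V, \qquad
	V \xrightarrow{C^{i}_{1}} Q^{i}_{1} \xrightarrow{C^{i}_{2}} Q^{i}_{2}
	\to \cdots \xrightarrow{C^{i}_{r-1}} Q^{i}_{r-1} \quad (1 \le i \le n),
\]
and let $X \subset R$ be the closed subscheme defined by
\begin{equation}\label{eqn:X}
	C^{i}_{1}(B - z_{i}A) = 0 \qquad (1 \le i \le n).
\end{equation}
The group $G := \SL(U) \times \SL(V) \times \prod_{i,j}\SL(Q^{i}_{j})$ acts on $X$ by change of bases.

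\begin{theorem}\label{thm:invariants}
There is an isomorphism of $\CC$-algebras $\VV^{\dagger} \cong \CC[X]^{G}$.
\end{theorem}

Theorem \ref{thm:fingen} follows at once from Hilbert's finiteness theorem.

Here is the idea of the proof. On an open subset $X^{\circ} \subset X$, the cokernel of the pencil $yB - xA$ is a vector bundle on $\PP^{1}$, and the maps $C^{i}_{j}$ give a flag in its fiber at $p^{i}$. This presents $\cM$, away from codimension two, as a quotient of $X^{\circ}$, and yields $\VV^{\dagger} \cong \cO(X^{\circ})^{G}$. Since $X^{\circ}$ is only quasi-affine, no finiteness follows yet. The essential step is to show that every function on $X^{\circ}$ extends to $X$. We obtain it from a dimension count, in which \eqref{eqn:large} makes the degenerate solutions of \eqref{eqn:X} negligible.

\begin{remark}
\begin{enumerate}
\item The scheme $X$ parametrizes representations of a \emph{squid algebra}. The dictionary between such representations and parabolic bundles is not new. In the dual form, it is given by Crawley-Boevey (\cite[Lemma 5.5]{CB04}) and, for families, by Soibelman (\cite[Section 6]{Soi13}). We reprove the version that we need. Encoding sufficiently twisted sheaves by Kronecker modules is also the method of \cite{AK07, AD20}.
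\item Computing a Cox ring as a ring of semi-invariants by discarding a locus of codimension two is a familiar principle (\cite{HK00, BCS24}). For the closely related canonical algebras, Bobi\'nski (\cite{Bob08}) studied when module varieties are normal or are complete intersections. What we add is the estimate in Section \ref{sec:codim} and its application to conformal blocks.
\item We also obtain determinantal generators of $\VV^{\dagger}$ (Corollary \ref{cor:generators}). The Mori dream space property, which precedes finite generation in \cite{MY17}, becomes a consequence of it (Corollary \ref{cor:MDS}). We neither use nor reprove the Fano type property and the description of Mori's program in \cite{MY17}.
\end{enumerate}
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:moduli} collects the facts about $\cM$ and relates it to $X^{\circ}$. The dimension count is in Section \ref{sec:codim}. Theorems \ref{thm:fingen} and \ref{thm:invariants} are deduced in Section \ref{sec:proof}, and the two corollaries in Section \ref{sec:consequences}.

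\subsection*{Notations and conventions}

The base field is $\CC$. The integers $r \ge 2$ and $n \ge 1$ and the distinct points $p^{i}$ are arbitrary. The notation introduced above is kept throughout. All flags are full flags. For a scheme $S$, we write $\pi : \PP^{1} \times S \to S$ for the projection.

\section{Moduli stack of parabolic bundles}\label{sec:moduli}

This section contains standard material, arranged for our purpose.

\subsection{Parabolic bundles and their moduli stack}

\begin{definition}
A \emph{quasi parabolic $\SL_{r}$-bundle} on $(\PP^{1}, \bp)$ consists of a vector bundle $E$ of rank $r$, an isomorphism $\det E \cong \cO$, and for each $i$ a flag $W^{i}_{1} \subset \cdots \subset W^{i}_{r-1} \subset E|_{p^{i}}$ with $\dim W^{i}_{j} = j$.
\end{definition}

Their moduli stack $\cM$ is a bundle of products of flag varieties over the stack of $\SL_{r}$-bundles on $\PP^{1}$. The latter is smooth and connected of dimension $1 - r^{2}$. In particular $\cM$ is smooth. Let $\cM^{\circ} \subset \cM$ be the open substack where $E(m)$ is globally generated.

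\begin{lemma}\label{lem:bigopen}
The complement of $\cM^{\circ}$ in $\cM$ has codimension at least two.
\end{lemma}

\begin{proof}
The splitting type of $E$ defines a locally finite stratification of $\cM$. As an $\SL_{r}$-bundle, $E$ has an automorphism group of dimension $h^{0}(\cEnd E) - 1$. So its stratum has codimension $h^{0}(\cEnd E) - r^{2} = h^{1}(\cEnd E)$. If $E(m)$ is not globally generated, then $E$ has a summand $\cO(e)$ with $e \le -m-1 \le -2$. Since $\deg E = 0$, it also has a summand $\cO(e')$ with $e' \ge 1$. Hence $h^{1}(\cEnd E) \ge h^{1}(\cO(e-e')) \ge 2$.
\end{proof}

\subsection{The algebra of conformal blocks}

On $\cM$ we have the determinant of cohomology line bundle $\cL := (\det R\pi_{*}E)^{-1}$ and the tautological quotient bundles $\cQ^{i}_{j} := E|_{p^{i}}/W^{i}_{j}$. The next statement is all that we use about conformal blocks.

\begin{theorem}[\protect{\cite[(1.1), (1.2)]{LS97}, \cite{Pau96}, \cite{Man18}}]\label{thm:Cox}
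The group $\Pic(\cM)$ is freely generated by $\cL$ and the $N$ line bundles $\det \cQ^{i}_{j}$. The algebra $\VV^{\dagger}$ is isomorphic to
\[
	\Cox(\cM) := \bigoplus_{(\ell, (k^{i}_{j})) \in \ZZ^{N+1}}
	\rH^{0}\Big(\cM, \cL^{\ell} \otimes
	\bigotimes_{i,j}(\det \cQ^{i}_{j})^{k^{i}_{j}}\Big).
\]
\end{theorem}

\subsection{Presentation by matrices}

Let $X^{\circ} \subset X$ be the open subscheme where $yB - xA$ is injective for every $[x:y] \in \PP^{1}$ and every $C^{i}_{j}$ is surjective. Both $X$ and $X^{\circ}$ are preserved by
\[
	H := \Big\{(g_{U}, g_{V}, (g^{i}_{j})) \in \GL(U) \times \GL(V) \times
	\prod_{i,j}\GL(Q^{i}_{j}) \;\Big|\; \det g_{U} = \det g_{V}\Big\}.
\]

\begin{proposition}[cf. \protect{\cite{CB04, Soi13}}]\label{prop:presentation}
There is an isomorphism $[X^{\circ}/H] \cong \cM^{\circ}$. Under it, the line bundles associated to the characters $\det g_{V}$ and $\det g^{i}_{j}$ are the restrictions of $\cL^{-1}$ and $\det \cQ^{i}_{j}$.
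\end{proposition}

\begin{proof}
An $S$-point of $[X^{\circ}/H]$ consists of vector bundles $\cU$, $\cV$, $\cQ^{i}_{j}$ on $S$ of ranks $d$, $d+r$, $r-j$, an isomorphism $\det \cU \cong \det \cV$, and maps $A, B, C^{i}_{j}$ between them which satisfy \eqref{eqn:X} and, at every point of $S$, the open conditions defining $X^{\circ}$. Given these data, the exact sequence
\begin{equation}\label{eqn:resolution}
	0 \to (\pi^{*}\cU)(-1) \xrightarrow{\;yB - xA\;} \pi^{*}\cV \to E(m) \to 0
\end{equation}
defines a rank $r$ vector bundle $E$ on $\PP^{1} \times S$ such that $E(m)$ is globally generated on the fibers of $\pi$. Since $d = rm$, we have $\det E \cong \pi^{*}(\det \cV \otimes (\det \cU)^{-1})$. Thus trivializations of $\det E$ correspond to isomorphisms $\det \cU \cong \det \cV$. Trivialize $\cO(1)$ at $p^{i}$ by $y$, so that $E|_{p^{i}}$ is the cokernel of $B - z_{i}A$. Then a flag in $E|_{p^{i}}$ is the same as a chain of surjections $\cV \to \cQ^{i}_{1} \to \cdots \to \cQ^{i}_{r-1}$ satisfying \eqref{eqn:X}, up to a unique isomorphism.

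It remains to see that every family $E$ in $\cM^{\circ}(S)$ has a resolution \eqref{eqn:resolution}, unique up to a unique isomorphism. On each fiber, $E(m)$ is globally generated of degree $d$, so it has $h^{1} = 0$ and $h^{0} = d+r$. By cohomology and base change, $\cV := \pi_{*}(E(m))$ is locally free of rank $d+r$ and $\pi^{*}\cV \to E(m)$ is surjective. Its kernel $K$ has no cohomology on the fibers, so it restricts to $\cO(-1)^{d}$ on each of them. Hence $K \cong (\pi^{*}\cU)(-1)$ with $\cU := \pi_{*}(K(1))$, and the inclusion $K \to \pi^{*}\cV$ is $yB - xA$ for unique $A, B : \cU \to \cV$. Any resolution \eqref{eqn:resolution} is canonically isomorphic to this one, as we see by applying $\pi_{*}$ and using $R\pi_{*}\cO(-1) = 0$.

Finally, the sequences $0 \to E(k-1) \to E(k) \to E|_{[1:0]} \to 0$ for $1 \le k \le m$ and the trivialization of $\det E$ give $\det \cV = \det R\pi_{*}(E(m)) \cong \det R\pi_{*}E = \cL^{-1}$. The assertion on $\det \cQ^{i}_{j}$ holds by construction.
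\end{proof}

\section{Codimension analysis}\label{sec:codim}

We now come to the main step.

\begin{proposition}\label{prop:extension}
The scheme $X$ is a normal variety, and $X \setminus X^{\circ}$ has codimension at least two in $X$. Consequently $\cO(X^{\circ}) = \CC[X]$.
\end{proposition}

Put $Q := \bigoplus_{i}Q^{i}_{1}$, a space of dimension $N$, and $C := (C^{1}_{1}, \cdots, C^{n}_{1}) : V \to Q$. Let $Z$ be the endomorphism of $Q$ acting on $Q^{i}_{1}$ as the scalar $z_{i}$. Then \eqref{eqn:X} becomes one matrix equation with $dN$ entries:
\begin{equation}\label{eqn:single}
	CB = ZCA.
\end{equation}
Let $X' \subset X$ be the open subscheme where $C$ is surjective. For such a $C$, the linear map $(A, B) \mapsto CB - ZCA$ is onto $\Hom(U, Q)$. So $X'$ is a vector bundle over an open subset of the space of all $(C^{i}_{j})$, and this subset is nonempty by \eqref{eqn:large}. In particular, $X'$ is smooth and irreducible, of codimension $dN$ in $R$.

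\begin{lemma}\label{lem:nonsurjective}
The set $X \setminus X'$ has codimension at least $dN + 2$ in $R$.
\end{lemma}

\begin{proof}
We sort the points of $X \setminus X'$ by the image of $C$. Fix a subspace $W \subset Q$ of codimension $c \ge 1$, and let $c' \le c$ be the codimension of $W + ZW$. The maps $C$ with image $W$ form a subset of codimension $(d+r)c$ in $\Hom(V, Q)$. For each of them, the image of $(A, B) \mapsto CB - ZCA$ is $\Hom(U, W + ZW)$, so \eqref{eqn:single} imposes $d(N - c')$ independent linear conditions on $(A, B)$. Thus the locus in $X$ where $\mathrm{im}\, C = W$ has codimension
\begin{equation}\label{eqn:count}
	(d+r)c + d(N - c') = dN + rc + d(c - c')
\end{equation}
in $R$. Now let $W$ vary, with $c$ fixed.

The subspaces $W$ which are not $Z$-invariant have $c - c' \ge 1$. They lie in a Grassmannian of dimension $c(N-c) \le N^{2} \le d$. By \eqref{eqn:count}, together they give a locus of codimension at least $dN + rc \ge dN + 2$.

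The $Z$-invariant subspaces have $c' = c$. Because the $z_{i}$ are distinct, they are of the form $\bigoplus_{i}W_{i}$, where $W_{i} \subset Q^{i}_{1}$ has codimension $c_{i}$ and $\sum_{i} c_{i} = c$. They form finitely many families, of dimensions
\[
	\sum_{i}c_{i}(r-1-c_{i}) \le (r-2)c.
\]
By \eqref{eqn:count}, together they give a locus of codimension at least $dN + 2c \ge dN + 2$.
\end{proof}

\begin{lemma}\label{lem:surjective}
The set $X' \setminus X^{\circ}$ has codimension at least two in $X'$.
\end{lemma}

\begin{proof}
Recall that among matrices of size $(s+k) \times s$, with $s \ge 1$ and $k \ge 0$, those of non-maximal rank have codimension $k+1$. The maps $C^{i}_{j}$ with $j \ge 2$ do not occur in \eqref{eqn:single}, so each of them fails to be surjective in codimension two. The maps $C^{i}_{1}$ are surjective on all of $X'$.

To treat the pencil, fix a surjective $C$ and write $V = Q \oplus V_{0}$ so that $C$ is the first projection. The solutions of \eqref{eqn:single} are $A = (A_{1}, A_{0})$ and $B = (ZA_{1}, B_{0})$, with $A_{1}, A_{0}, B_{0}$ arbitrary. For a fixed $t = [x:y]$, the linear map
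\[
	(A_{1}, A_{0}, B_{0}) \mapsto yB - xA = \big((yZ - x)A_{1},\; yB_{0} - xA_{0}\big)
\]
is onto $\Hom(U, V_{t})$, where $V_{t} := (yZ - x)Q \oplus V_{0}$. If $t$ is one of the finitely many $p^{i}$, then $\dim V_{t} = d+1$, so injectivity at $t$ fails in codimension two. For any other $t$ we have $\dim V_{t} = d+r$, so it fails in codimension $r+1$. As such points $t$ form a curve, the union of these last loci has codimension at least $r \ge 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
Since $X$ is defined by $dN$ equations, each of its irreducible components has codimension at most $dN$ in $R$. By Lemma \ref{lem:nonsurjective}, the smooth irreducible open subscheme $X'$ is therefore dense in $X$, and its complement has codimension at least two in $X$. So $X$ is an irreducible complete intersection, hence Cohen--Macaulay, and it is regular in codimension one. By Serre's criterion it is reduced and normal. Lemmas \ref{lem:nonsurjective} and \ref{lem:surjective} give the bound on $X \setminus X^{\circ}$. On a normal variety, regular functions extend across closed subsets of codimension at least two.
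\end{proof}

\begin{remark}
Some lower bound on $d$ is necessary for Proposition \ref{prop:extension}. The linear subspace $A = B = 0$ lies in $X$ and has codimension $2d(d+r)$ in $R$. If $2(d+r) < N$, its dimension exceeds that of $X'$.
\end{remark}

\section{The algebra of conformal blocks is a ring of invariants}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:invariants} and \ref{thm:fingen}]
The characters $\det g_{V}$ and $\det g^{i}_{j}$ identify $T := H/G$ with $(\CC^{*})^{N+1}$. For a character $\chi$ of $T$, let $L_{\chi}$ be the associated line bundle on $[X^{\circ}/H]$. Its space of sections is
\[
	\cO(X^{\circ})_{\chi} := \{f \in \cO(X^{\circ}) \;|\;
	f(h \cdot \xi) = \chi(h)f(\xi) \mbox{ for all } h \in H,\ \xi \in X^{\circ}\},
\]
and the product of sections is the product of functions. By Lemma \ref{lem:bigopen} and the smoothness of $\cM$, any line bundle on $\cM$ has the same sections over $\cM^{\circ}$ as over $\cM$. By Proposition \ref{prop:presentation}, the basis of $\Pic(\cM)$ in Theorem \ref{thm:Cox} corresponds to a basis of the character group of $T$. Therefore
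\[
	\VV^{\dagger} \cong \Cox(\cM) \cong \bigoplus_{\chi}\cO(X^{\circ})_{\chi}
	= \bigoplus_{\chi}\CC[X]_{\chi} = \CC[X]^{G}
\]
as algebras. The first equality is Proposition \ref{prop:extension}, and the second is the decomposition of $\CC[X]^{G}$ into weight spaces for the torus $T$. This proves Theorem \ref{thm:invariants}.

By Hilbert's theorem, the invariants of a reductive group acting on an affine variety form a finitely generated algebra (\cite[Theorem 3.3]{Dol03}). As $G$ is a product of special linear groups, Theorem \ref{thm:fingen} follows.
\end{proof}

\section{Generators and Mori dream spaces}\label{sec:consequences}

The proof of the main theorem is complete. We end with two consequences.

\subsection{Determinantal generators}

The space $R$ is the representation space of a quiver without oriented cycles, with the spaces $U, V, Q^{i}_{j}$ at its vertices and with arrows $A, B, C^{i}_{j}$. Take two direct sums of copies of these spaces, of equal dimension, and a block matrix between them in which every block is a fixed linear combination of compositions along paths of the quiver. Its determinant is a function on $R$, which we call a \emph{path determinant}.

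\begin{corollary}\label{cor:generators}
The algebra $\VV^{\dagger}$ is spanned by restrictions of path determinants to $X$. There is a finite set of path determinants, depending only on $r$ and $n$, whose restrictions generate $\VV^{\dagger}$ for every $\bp$.
\end{corollary}

\begin{proof}
For any quiver without oriented cycles, path determinants span the invariants of the product of the special linear groups at the vertices (\cite[Theorem 1]{DW00}, \cite[Theorem 2.3]{SVdB01}). So they span $\CC[R]^{G}$, and by Hilbert's theorem finitely many of them generate it. The pair $(R, G)$ does not depend on $\bp$, and $\CC[R]^{G} \to \CC[X]^{G}$ is surjective because $G$ is linearly reductive.
\end{proof}

\subsection{Moduli spaces of stable bundles}

Let $\ba$ be a parabolic weight for which semistable bundles exist and all of them are stable. These bundles form an open substack $\cM^{s} \subset \cM$ of finite type, whose coarse moduli space $\rM$ is a smooth projective variety (\cite{MS80, Yok95}). We recover \cite[Corollary 5.2]{MY17}.

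\begin{corollary}\label{cor:MDS}
The variety $\rM$ is a Mori dream space.
\end{corollary}

\begin{proof}
Increase $m$ so that $\cM^{s}$ lies in the finite type stack $\cM^{\circ}$. Since $\cM$ is smooth, the divisorial part of $\cM \setminus \cM^{s}$ is the zero locus of a homogeneous element $f \in \Cox(\cM)$; we take $f = 1$ if it is empty. Computing sections on $\cM^{\circ}$, we obtain
\[
	\bigoplus_{L \in \Pic(\cM)}\rH^{0}(\cM^{s}, L) = \Cox(\cM)[1/f].
\]
This algebra is finitely generated by Theorem \ref{thm:fingen}.

Pull-back from $\rM$ to $\cM^{s}$ is injective on Picard groups and preserves spaces of sections. Every such pull-back extends to $\cM$, by taking the closure of a divisor. So $\Pic(\rM)$ is a subquotient of $\Pic(\cM)$. It is therefore finitely generated, and $\Pic(\rM)_{\QQ} = \mathrm{N}^{1}(\rM)_{\QQ}$. Choose line bundles forming a basis of $\Pic(\rM)$ modulo torsion, and let $\Lambda \subset \Pic(\cM)$ be generated by one extension of each. Then $\Cox(\rM)$ is the part of $\Cox(\cM)[1/f]$ with degrees in $\Lambda$. This is the invariant ring of the diagonalizable group $\Hom(\Pic(\cM)/\Lambda, \CC^{*})$, so it is finitely generated. By \cite[Proposition 2.9]{HK00}, a $\QQ$-factorial projective variety with $\Pic_{\QQ} = \mathrm{N}^{1}_{\QQ}$ and a finitely generated Cox ring is a Mori dream space.
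\end{proof}

\end{document}
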